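\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\R}{\mathbb{R}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\bW}{\mathbf{W}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cD}{\mathcal{D}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\meas}{meas}
\DeclareMathOperator*{\esssup}{ess\,sup}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\begin{document}

\title[Global stability for the Allen--Cahn relaxation model]{Global stability of traveling waves for the Allen--Cahn model with relaxation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Allen--Cahn equation with a flux of Maxwell--Cattaneo type has a traveling front which, for small relaxation times, is known to attract small $H^1$ perturbations. We prove that the front attracts, uniformly and exponentially fast, all bounded measurable data whose tails lie in explicit neighborhoods of the two stable states. Convergence holds in $H^1$ for $H^1$ perturbations of any size. Two ranges of relaxation times are treated. The first contains the range of the local theory and allows the damping to change sign. The second concerns balanced reactions and does not rely on a comparison principle. Examples show that neither range can be enlarged by a fixed factor.
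\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This paper concerns the large-time behavior of a density $u$ on the line which reacts according to a bistable law, and whose flux $v$ adapts to the gradient on a time scale $\tau>0$:
\begin{equation}\label{relAC}
 u_t=v_x+f(u),\qquad \tau v_t=u_x-v,\qquad (u,v)(\cdot,0)=(u_0,v_0).
\end{equation}
We assume throughout that $f\in C^2(\R)$ and that, for some $\alpha\in(0,1)$,
\begin{equation}\label{bistable}
\begin{gathered}
 f(0)=f(\alpha)=f(1)=0,\qquad f'(0)<0,\quad f'(1)<0,\quad f'(\alpha)>0,\\
 f>0\ \text{ in }(-\infty,0)\cup(\alpha,1),\qquad f<0\ \text{ in }(0,\alpha)\cup(1,+\infty).
\end{gathered}
\end{equation}
The model case is the cubic $f(u)=u(1-u)(u-\alpha)$. For $\tau=0$ one recovers the parabolic Allen--Cahn equation, and \eqref{relAC} is called the \emph{Allen--Cahn model with relaxation}. Elimination of $v$ gives a wave equation with nonlinear damping,
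\begin{equation}\label{onefield}
 \tau u_{tt}+(1-\tau f'(u))u_t=u_{xx}+f(u).
\end{equation}
A \emph{front} is a solution $(U,V)(x-ct)$ with $(U,V)(-\infty)=(0,0)$ and $(U,V)(+\infty)=(1,0)$.

Lattanzio, Mascia, Plaza and Simeoni \cite{LMPS16} constructed the front for
\[
 \tau<\tau_m:=1\Big/\max_{[0,1]}|f'|.
\]
Their main result \cite[Theorem 1.2]{LMPS16} states that, in this range and for $f\in C^3$, a sufficiently small $H^1$ perturbation of the front converges exponentially to a translate. They also conjectured \cite[Section 5.1]{LMPS16}, and again in \cite{LMPS19}, that the front attracts bounded data with
\begin{equation}\label{FMcond}
 \limsup_{x\to-\infty}u_0(x)<\alpha<\liminf_{x\to+\infty}u_0(x),
\end{equation}
as it does in the parabolic case by the theorem of Fife and McLeod \cite{FM77}. Their evidence consists of simulations for the cubic with $\alpha=1/2$ and $\tau=4$, a value twice as large as $\tau_m$.

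We prove a global theorem under either of the following hypotheses.
\begin{itemize}
\item[\textbf{(A)}] $\tau f'(u)>-1$ and $\tau|f(u)|<\min\{u,1-u\}$ for all $u\in(0,1)$.
\item[\textbf{(B)}] $\int_0^1f=0$, $\tau f'\le1$ in $\R$, and the set $\{\tau f'=1\}$ has measure zero.
\end{itemize}
The inequality $\tau<\tau_m$ implies (A). On the other hand, (A) puts no upper bound on $f'$, so that the damping in \eqref{onefield} may be negative. For the cubic, (A) means $\tau\le\tau_m=1/\max\{\alpha,1-\alpha\}$, and (B) means $\alpha=1/2$ and $\tau\le4$.

If $\int_0^1f=0$, the steady state of the parabolic equation, together with $V=U'$, is a front of speed $c_*=0$ for every $\tau$. This is the front considered under (B). Under (A), existence has to be proved first.

\begin{theorem}\label{thm:existence}
Assume that $\tau f'>-1$ in $(0,1)$. Then \eqref{relAC} has a $C^1$ front with $U$ increasing and speed $c_*\in(-1/\sqrt\tau,1/\sqrt\tau)$ if and only if {\rm(A)} holds. In that case $U'>\sqrt\tau\,|V'|$, and the profile and its first two derivatives approach their limits exponentially fast.
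\end{theorem}

Our main result is the following. Limits at infinity are understood in the essential sense.

\begin{theorem}\label{thm:main}
Assume {\rm(A)} or {\rm(B)}, and let $(U,V)$ be the front just described. Let $(u_0,v_0)\in L^\infty(\R;\R^2)$ satisfy
\begin{equation}\label{tails}
 \limsup_{x\to-\infty}\bigl(|u_0|+\sqrt\tau\,|v_0|\bigr)<\alpha,\qquad
 \limsup_{x\to+\infty}\bigl(|1-u_0|+\sqrt\tau\,|v_0|\bigr)<1-\alpha .
\end{equation}
Then the solution of \eqref{relAC} is global, and there are $\delta\in\R$ and $M,\theta>0$ such that
\begin{equation}\label{conv}
 \|(u,v)(\cdot,t)-(U,V)(\cdot-c_*t+\delta)\|_X\le Me^{-\theta t},\qquad t\ge0,
\end{equation}
with $X=L^\infty$. Moreover:

{\rm(a)} for all data with $(u_0,v_0)-(U,V)\in H^1$, \eqref{conv} holds with $X=H^1$;

{\rm(b)} under {\rm(A)}, $\theta$ depends only on $f$ and $\tau$, and there are $\varepsilon,C>0$ such that $M+|\delta|\le C\|(u_0,v_0)-(U,V)\|_X$ whenever this norm is in $(0,\varepsilon)$, both for $X=L^\infty$ and for $X=H^1$.
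\end{theorem}

Part (b) contains the stability theorem of \cite{LMPS16}, and part (a) removes its smallness assumption. If $0\le u_0\le1$ and $v_0=0$, then \eqref{tails} is the same as \eqref{FMcond}. The conjecture is therefore proved for such data, including Riemann data, in the whole range $\tau<\tau_m$ and also at the parameter values of the simulations. As a further consequence, every bounded measurable front has speed $c_*$ and is a translate of $(U,V)$.

The next statement shows that the gain over $\tau_m$ can be arbitrarily large, and that the constants in (A) and (B) are optimal for the class \eqref{bistable}.

\begin{theorem}\label{thm:sharp}
Fix $\varepsilon>0$ and one of the hypotheses {\rm(A)}, {\rm(B)}. There is a smooth $f$ satisfying \eqref{bistable} and $\int_0^1f=0$ such that $\tau_m<\varepsilon$, the chosen hypothesis holds for all $\tau\le1$, and the linearization at the standing front has a positive eigenvalue for all $\tau>1+\varepsilon$.
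\end{theorem}

We now compare with earlier work. Spectral stability of the front was extended in \cite{LMPS18} to all damping coefficients bounded below by a positive constant, and Rottmann-Matthes \cite{RM12} derived orbital stability from spectral stability for a class of hyperbolic systems. These results are local. The global results known to us concern \emph{constant} damping. Gallay and Joly \cite{GJ09} proved exponential convergence to the front for wells of different depths and data close to the wells at infinity. Risler \cite{Ris} treated gradient systems, where the limit may contain several standing layers drifting apart. Both papers use a weighted energy in moving frames, which is no longer a Lyapunov functional when the damping depends on $u$. For the monostable version of \eqref{relAC}, see \cite{BCN14}.

Under (A) we use the kinetic form of \eqref{relAC}. Invariant regions for systems of this kind were studied by Hillen \cite{Hil97}. The barriers are those of \cite{FM77}, and the iteration is the squeezing method of Chen \cite{Chen97}. What has to be added is a lower bound obtained from two changes of direction of the particles, which replaces the strong maximum principle, and the treatment of values outside $[0,1]$, where the system need not be monotone.

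Under (B) the system is in general not monotone near the wells, the damping may vanish, and the data have infinite energy. We pass to a potential of the flux and prove a one-sided inequality of {\L}ojasiewicz type, valid for any number of layers. It is related to the energy--dissipation estimates of Otto and Reznikoff \cite{OR07}, and it is combined with a difference inequality in the manner of Nakao \cite{Nak78}. Drifting layers are excluded without computing their motion.

Two questions are not settled here: data which satisfy \eqref{FMcond} but not \eqref{tails}, and global stability for unbalanced reactions outside (A), such as the cubic with $\alpha\ne1/2$ and $\tau>\tau_m$.

\medskip\noindent\textbf{Plan of the paper.}
Section \ref{sec:fronts} contains the a priori bounds and the proof of Theorem \ref{thm:existence}. The $L^\infty$ statements of Theorem \ref{thm:main} are proved in Section \ref{sec:A} under (A) and in Section \ref{sec:B} under (B). Section \ref{sec:last} gives the $H^1$ statements and Theorem \ref{thm:sharp}.

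\medskip\noindent\textbf{Notations.}
Replacing $(x,t,v,f)$ by $(x/\sqrt\tau,\,t/\tau,\,\sqrt\tau\,v,\,\tau f)$, we take $\tau=1$ everywhere except in Section \ref{sec:sharp}. We set
\[
 h(u):=u+f(u),\qquad g(u):=1-f'(u),\qquad D_\pm:=\partial_t\pm\partial_x .
\]
Boldface letters denote pairs indexed by $\pm$. Inequalities between pairs hold componentwise, and a scalar added to a pair is added to both components. Pointwise statements on solutions hold almost everywhere. The letter $C$ denotes constants which may change from line to line.

\section{Propagating fronts}\label{sec:fronts}

\subsection{Kinetic variables and invariant regions}
With $w_\pm:=u\mp v$, system \eqref{relAC} becomes
\begin{equation}\label{kinetic}
 D_\pm w_\pm+w_\pm=h(u),\qquad u=\tfrac12(w_++w_-).
\end{equation}
Integration along characteristics and the contraction principle give a unique local solution for bounded data. It is continuous in time with values in $L^1_{\rm loc}$, and it can be continued while it stays bounded.

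\begin{lemma}\label{lem:inv}
Let $a(t)\le b(t)$ be $C^1$ functions such that
\[
 a'+a\le h(u)\ \text{ for }u\in[a,\tfrac{a+b}2],\qquad
 b'+b\ge h(u)\ \text{ for }u\in[\tfrac{a+b}2,b].
\]
If $a(0)\le\bw(\cdot,0)\le b(0)$ on an interval $I$, then $a(t)\le\bw(\cdot,t)\le b(t)$ on $I_t:=\{x:[x-t,x+t]\subset I\}$.
\end{lemma}

\begin{proof}
Let $m(t)$ be the supremum of $\dist(w_\pm(x,s),[a(s),b(s)])$ over both signs, $s\le t$ and $x\in I_s$. At a point of this region where $w_+>b$, the value $u$ is within $m(t)$ of $[\frac{a+b}2,b]$. Hence $D_+(w_+-b)\le h(u)-b-b'\le Cm(t)$ there. The other three cases are alike. Thus $m(t)\le C\int_0^tm$, and $m=0$.
\end{proof}

We apply the lemma three times. First, by \eqref{bistable}, the constant interval $[\frac12-r,\frac12+r]$ is admissible for all large $r$. So every solution with bounded data is global and uniformly bounded.

Second, let $0<r<\alpha$. There is $\beta\in(0,1)$ with $f(u)/u\le-\beta$ for $0<|u|\le r$, so $b=-a=re^{-\beta t}$ is admissible. The same argument applies around $u=1$. Since $\max|w_\pm|=|u|+|v|$, condition \eqref{tails} yields $R>0$ and $\beta\in(0,1)$ such that
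\begin{equation}\label{outer}
 |\bw|\le Ce^{-\beta t}\ \text{ for }x<-R-t,\qquad |\bw-1|\le Ce^{-\beta t}\ \text{ for }x>R+t.
\end{equation}

Third, assume (A), so that $h([0,1])=[0,1]$. Given $r>0$, let $\beta\in(0,1)$ satisfy $f(u)\ge-\beta u$ on $[-r,0]$ and $f(u)\le-\beta(u-1)$ on $[1,1+r]$. Then $a=-re^{-\beta t}$, $b=1+re^{-\beta t}$ is admissible, and
\begin{equation}\label{square}
 -r\le\bw(\cdot,0)\le1+r\quad\Longrightarrow\quad -re^{-\beta t}\le\bw(\cdot,t)\le1+re^{-\beta t}.
\end{equation}

\subsection{Existence of the traveling wave}
For $|c|<1$ the profile equations are
\begin{equation}\label{ode}
 (1-c^2)U'=V+cf(U),\qquad(1-c^2)V'=-f(U)-cV.
\end{equation}
Put $W_\pm:=U\mp V$ and $P_\pm:=V\pm f(U)$. Then
\begin{equation}\label{Ppm}
 (1\mp c)W_\pm'=P_\pm,\qquad \frac{P_\pm}{1\mp c}\pm P_\pm'=h'(U)U'.
\end{equation}
We shoot from the two saddles, as in \cite{LMPS16}. Since the damping has no sign, the limits $c\to\pm1$ require a different argument.

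\begin{proof}[Proof of Theorem \ref{thm:existence}]
1. Consider a front with $U$ increasing and $|c|<1$. It does not reach the equilibria at a finite point, and $0<U<1$. Integrating the second equation in \eqref{Ppm} from $\mp\infty$ and using $h'>0$ in $(0,1)$, we get $P_\pm>0$. Hence $W_\pm'>0$, that is, $U'>|V'|$, and $0<W_\pm<1$. Therefore $|f(U)|<V<\min\{U,1-U\}$, which is (A). Exponential convergence holds because both end states are saddles of \eqref{ode}.

2. Now assume (A) and fix $|c|<1$. The Jacobian of \eqref{ode} at the origin has positive off-diagonal entries. So one branch of the unstable manifold leaves the origin with $U>0$ and $U'>0$. By \eqref{Ppm}, $P_+>0$ as long as $U'>0$ and $U<1$. In turn,
\[
 (1-c^2)U'=P_+-(1-c)f(U)>-(1-c)f(U)\ge0
\]
as long as $P_+>0$ and $U\le\alpha$. The branch thus contains a graph $V=V_0(U;c)>|f(U)|$ over $(0,\alpha)$, on which
\[
 \frac{dV}{dU}=-\Lambda\bigl(c,f(U)/V\bigr),\qquad\Lambda(c,k):=\frac{c+k}{1+ck}\in(-1,1).
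\]
In particular $V_0\le U$, and the limit $v_0(c):=V_0(\alpha^-;c)\ge0$ exists. The right-hand side of this equation decreases in $V$, because $f<0$, and $|\partial_c\Lambda|\le(1-|c|)^{-2}$. Hence $\frac{d}{dU}|V_0(U;c_1)-V_0(U;c_2)|\le C|c_1-c_2|$ locally in $c$, and $v_0$ is continuous.

The reflection $(x,u,v,c)\mapsto(-x,1-u,v,-c)$ replaces $f$ by $-f(1-\cdot)$ and preserves (A). It shows that the stable manifold of $(1,0)$ contains a graph $V_1(U;c)>f(U)$ over $(\alpha,1)$, with a continuous limit $v_1(c)$ at $U=\alpha$.

3. On both graphs,
\[
 \frac{d}{dU}(U+V)=(1-c)\,\frac{V-f}{V+cf}.
\]
Let $c\ge0$. On the second graph the right-hand side is at most $1-c$, so $\alpha+v_1(c)\ge c$. By (A), $G:=\max_{[0,\alpha]}(u-f(u))<1$. On the first graph, wherever $U+V\ge G+\epsilon$, we have $V+cf\ge V+f\ge\epsilon$ and $V-f\le2$. Consequently
\[
 \alpha+v_0(c)\le G+\epsilon+2(1-c)/\epsilon\qquad\text{for all }\epsilon>0.
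\]
Thus $v_0<v_1$ for $c$ near $1$. By reflection, $v_0>v_1$ for $c$ near $-1$. So $v_0(c_*)=v_1(c_*)$ for some $c_*\in(-1,1)$.

4. If $c_*\le0$, then $V_0$ is strictly increasing. If $c_*\ge0$, then $V_1$ is strictly decreasing. In both cases the common value at $U=\alpha$ is positive. The two graphs therefore join at a regular point of \eqref{ode} and form the required orbit.
\end{proof}

\section{Comparison and nonlinear stability}\label{sec:A}

In this section (A) holds, $c=c_*$ and $\xi=x-ct$. Recall that $W_\pm'>0$.

\subsection{Barriers}
Let $\tilde h$ be the $C^1$ function which equals $h$ on $[0,1]$ and is affine on each side of this interval. It is nondecreasing and Lipschitz. Fix $\gamma\in(0,\frac12)$ and $q_*\in(0,\frac14)$ so small that $h',\tilde h'\le1-2\gamma$ within distance $2q_*$ of $\{0,1\}$, and that
\[
 |h(u)-\tilde h(u)|\le\gamma\dist(u,[0,1])\qquad\text{for }u\in[-q_*,1+q_*].
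\]
Then fix $K>0$ with $K\gamma W_\pm'\ge\sup\tilde h'$ wherever $q_*\le U\le1-q_*$.

Given $a\le b$ and $0\le q\le q_*$, we say that $\bw$ is \emph{trapped by} $(a,b,q)$ at time $t$ if
\[
 \bW(\xi+a)-q\le\bw(x,t)\le\bW(\xi+b)+q\qquad\text{for }x\in\R.
\]
The \emph{size} of the trap is $\Delta:=b-a+4Kq$.

\begin{lemma}\label{lem:barrier}
If $\bw$ is trapped by $(a,b,q)$ at time $0$, then at time $t>0$ it is trapped by $(a-\sigma(t),b+\sigma(t),qe^{-\gamma t})$, where $\sigma(t):=Kq(1-e^{-\gamma t})$.
\end{lemma}

\begin{proof}
Write $q(t)=qe^{-\gamma t}$ and
\[
 \overline\bw:=\bW(\xi+b+\sigma(t))+q(t),\qquad\underline\bw:=\bW(\xi+a-\sigma(t))-q(t).
\]
Let $\overline u$ and $\underline u$ be the averages of the components of these pairs. By \eqref{square} with $\beta=\gamma$, we have $|h(u)-\tilde h(u)|\le\gamma q(t)$. On the other hand,
\[
 D_\pm\overline w_\pm+\overline w_\pm=h(U)+(K\gamma W_\pm'+1-\gamma)q(t)\ge\tilde h(U+q(t))+\gamma q(t).
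\]
The inequality follows from the choice of $K$ where $q_*\le U\le1-q_*$, and from $\tilde h'\le1-2\gamma$ elsewhere. The computation for $\underline\bw$ is symmetric. Hence the differences $\overline\phi_\pm:=\overline w_\pm-w_\pm$ and $\underline\phi_\pm:=w_\pm-\underline w_\pm$ satisfy
\begin{equation}\label{diffs}
 (D_\pm+1)\overline\phi_\pm\ge\tilde h(\overline u)-\tilde h(u),\qquad
 (D_\pm+1)\underline\phi_\pm\ge\tilde h(u)-\tilde h(\underline u).
\end{equation}
Let $m(t)$ be the supremum, up to time $t$, of the negative parts of these four functions. The right-hand sides are at least $-Cm(t)$, so $m(t)\le C\int_0^tm$ and $m=0$.
\end{proof}

\subsection{Shrinking the trap}
The following lower bound uses only the mass of the data, and so applies to discontinuous solutions.

\begin{lemma}\label{lem:harnack}
Let $T>2$ and $0<\kappa\le1$. Suppose that $\phi_\pm\ge0$ and $(D_\pm+1)\phi_\pm\ge\kappa\phi_\mp$ in the backward characteristic triangle with vertex $(x,T)$. Then
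\[
 \phi_\pm(x,T)\ge\frac{\kappa^2}4e^{-T}\int_{x-T+2}^{x+T-2}(\phi_++\phi_-)(y,0)\,dy .
\]
\end{lemma}

\begin{proof}
The functions $p_\pm:=e^t\phi_\pm$ satisfy $D_\pm p_\pm\ge\kappa p_\mp\ge0$. At a point $(y,t)$ of the triangle, we therefore have
\[
 p_\pm(y,t)\ge\kappa\int_0^tp_\mp(y\mp(t-s),s)\,ds\ge\frac\kappa2\int_{y-t}^{y+t}\phi_\mp(\cdot,0).
\]
Using the first inequality at $(x,T)$ and the second one inside the integral gives
\[
 p_+(x,T)\ge\kappa\int_{T-1}^Tp_-(x-T+s,s)\,ds\ge\frac{\kappa^2}2\int_{x-T}^{x+T-2}\phi_+(\cdot,0).
\]
The claim for $\phi_+$ is the average of these two bounds. The claim for $\phi_-$ is symmetric.
\end{proof}

\begin{lemma}\label{lem:squeeze}
For every $L\ge1$ there are $q_L\in(0,q_*]$, $T>0$ and $\eta\in(0,1]$ with the following property. If $\bw$ is trapped by $(a,b,q)$ at time $t_0$, with $q\le q_L$ and $\Delta\le L$, then at time $t_0+T$ it is trapped by some $(a',b',q')$ with
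\[
 q'\le q_L,\qquad\Delta'\le(1-\eta/4)\Delta,\qquad|a'-a|\le\Delta .
\]
\end{lemma}

\begin{proof}
1. After a translation, $t_0=0$, $a=0$ and $b=\ell\in[0,L]$. Choose $R>L+2$ such that $W_\pm'(\xi)\le1/(8K)$ for $|\xi|\ge R-L-2$. Choose $T$ with $(1-|c|)T\ge R+3$ and $e^{-\gamma T}\le1/4$. Finally, take $q_L\le\min\{q_*,1/K\}$ so small that, in the region
\[
 |\xi|\le R+2T,\qquad0\le t\le T,
\]
the functions $\underline u$ and $\overline u$ stay in a compact subinterval of $(0,1)$ depending only on $L$. On that subinterval $h'\ge2\kappa$ for some $\kappa\in(0,1]$. Since $\underline u\le u\le\overline u$, \eqref{diffs} shows that Lemma \ref{lem:harnack} applies to both $\overline\phi_\pm$ and $\underline\phi_\pm$ at all points with $t=T$ and $|\xi|\le R$. For these points the interval of integration contains $(0,1)$.

2. At time $0$ the four differences add up to $2U(\cdot+\ell)-2U+4q$, whose integral over $(0,1)$ is at least $2\ell\min_{[0,L+1]}U'$. Hence there is $\eta_1=\eta_1(L)>0$ such that, at time $T$, one of the two pairs is at least $\eta_1\ell$ throughout $|\xi|\le R$. Suppose that it is $\underline\phi_\pm$. With $\sigma=\sigma(T)\le Kq\le1$, we obtain
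\[
 \bw(x,T)\ge\bW(\xi-\sigma)-q/4+\eta_1\ell\,\mathbf 1_{\{|\xi|\le R\}}.
\]

3. Fix $\eta>0$ with $\eta L\le\min\{1,4Kq_L\}$ and $\eta\sup W_\pm'\le\eta_1$. By the choice of $R$,
\[
 \bW(\xi-\sigma+\eta\ell)-\bW(\xi-\sigma)\le\eta_1\ell\,\mathbf 1_{\{|\xi|\le R\}}+\frac{\eta\ell}{8K}.
\]
So $\bw$ is trapped at time $T$ by
\[
 a'=-\sigma+\eta\ell,\qquad b'=\ell+\sigma,\qquad q'=\frac q4+\frac{\eta\ell}{8K}\le q_L .
\]
If the pair found in Step 2 is $\overline\phi_\pm$, the same argument gives $a'=-\sigma$ and $b'=\ell+\sigma-\eta\ell$, with the same $q'$. In both cases $a'\le b'$, $|a'|\le\Delta$, and
\[
 \Delta'\le(1-\eta/2)\ell+3Kq\le(1-\eta/4)\Delta.\qedhere
\]
\end{proof}

\subsection{Proof of Theorem \ref{thm:main} in $L^\infty$ under (A)}
Suppose that $\bw$ is trapped at time $t_0$ with $q\le q_L$ and $\Delta\le L$. Iterate Lemma \ref{lem:squeeze}. The sizes of the traps decay geometrically, and their left endpoints converge geometrically to some $\delta$. Using Lemma \ref{lem:barrier} at intermediate times, we get
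\begin{equation}\label{iter}
 |\delta-a|\le C_L\Delta,\qquad\|\bw(\cdot,t)-\bW(\cdot-ct+\delta)\|_{L^\infty}\le C_L\Delta\,e^{-\theta_L(t-t_0)}\quad(t\ge t_0).
\end{equation}
With $L=1$, $a=b=0$ and $q=\|\bw(\cdot,0)-\bW\|_{L^\infty}$ small, this is the estimate in part (b).

Now let the data satisfy \eqref{tails}. By \eqref{outer} and \eqref{square}, at some time we have $-q_*/2\le\bw\le1+q_*/2$ everywhere, $\bw\le q_*/2$ near $-\infty$, and $\bw\ge1-q_*/2$ near $+\infty$. At that time $\bw$ is trapped by $(a,b,q_*)$, provided $-a$ and $b$ are large. By Lemma \ref{lem:barrier} it remains trapped, with size at most $L:=b-a+6Kq_*+1$ and with $q\to0$. So \eqref{iter} applies from some time on, and \eqref{conv} follows. Once $\bw$ is close to its limit, \eqref{iter} applies with $L=1$. Hence the rate $\theta_1$ is valid for all data. \qed

\section{Decaying energy and stability of the standing front}\label{sec:B}

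In this section (B) holds. Thus $g\ge0$ everywhere and $g>0$ almost everywhere. The potential $F(u):=-\int_0^uf$ vanishes at $0$ and $1$ and is positive elsewhere. Let $\psi:=\sqrt{2F}$ in $[0,1]$ and $\psi:=-\sqrt{2F}$ outside. Then
\[
 \psi\in C^1(\R),\qquad\psi\psi'=-f,\qquad\psi'>0\ \text{ in }(-\infty,\alpha),\qquad\psi'<0\ \text{ in }(\alpha,+\infty),
\]
and the front solves $U'=\psi(U)$. Set
\[
 \cE(Z):=\int_\R\bigl(\tfrac12Z'^2+F(Z)\bigr)dx,\qquad e_*:=\int_0^1\psi .
\]

\subsection{An inequality for profiles with several layers}
The important feature of the next lemma is that the upper bound is quadratic. This reflects the attraction between neighboring layers.

\begin{lemma}\label{lem:static}
Given $M_0,E_0>0$, there are $\varepsilon_0,C>0$ with the following property. Let $Z\in H^2_{\rm loc}$ be equal to $0$ near $-\infty$ and to $1$ near $+\infty$, with $|Z|\le M_0$ and $\cE(Z)\le E_0$. Assume that $\rho:=Z''+f(Z)$ satisfies $\|\rho\|_{L^2}\le\varepsilon_0$. Then, for some integer $N$,
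\begin{equation}\label{loj}
 -C\|\rho\|_{L^2}\le\cE(Z)-Ne_*\le C\|\rho\|_{L^2}^2 .
\end{equation}
Moreover, for every $\epsilon\in(0,1)$,
\begin{equation}\label{badset}
 \meas\{x:g(Z(x))\le\epsilon\}\le C\meas\{u\in[0,1]:g(u)\le\epsilon\}.
\end{equation}
\end{lemma}

\begin{proof}
1. Since $(Z'^2-\psi(Z)^2)'=2Z'\rho$, we have
\begin{equation}\label{equi}
 |Z'^2-\psi(Z)^2|\le\omega:=2\sqrt{2E_0}\,\|\rho\|_{L^2}.
\end{equation}
For small $\varepsilon_0$, all critical values of $Z$ are therefore within $C\sqrt\omega$ of $\{0,1\}$. In particular $Z$ takes the value $\alpha$ at finitely many points $x_1<\dots<x_N$, and crosses it transversally. Pick critical points $b_j\in(x_j,x_{j+1})$. Pick also $b_0<x_1$ and $b_N>x_N$ such that $Z$ is constant on $(-\infty,b_0]$ and on $[b_N,+\infty)$. Each $x_j$ is an endpoint of two of the resulting $2N$ intervals, one with $Z\le\alpha$ and one with $Z\ge\alpha$.

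Up to the reflections $x\mapsto-x$ and $Z\mapsto1-Z$, each interval has the form $I=[b,x_j]$, with $Z'(b)=0$ and $Z<\alpha$ on $[b,x_j)$. We claim that
\begin{equation}\label{half}
 -C\omega\le\int_I\bigl(\tfrac12Z'^2+F(Z)\bigr)dx-\int_0^\alpha\psi\le C\|\rho\|_{L^2(I)}^2.
\end{equation}

2. Let $\mu:=\psi'(0)$. Fix $d\in(0,\alpha)$ such that $|\psi'-\mu|\le\mu/4$ and $g\ge1$ on $[-d,d]$. Let $x^*$ be the first point of $I$ where $Z=d$. For small $\varepsilon_0$ we have $|Z|\le d$ on $[b,x^*]$. On $[x^*,x_j]$, \eqref{equi} gives $Z'\ge\psi(Z)/2$, so that $x_j-x^*\le\ell$ for a fixed constant $\ell$. On $[b,x^*]$ we have $|Z'|\le C(|Z|+\sqrt\omega)$, and $|Z(b)|\le C\sqrt\omega$. By Gronwall's lemma, $x^*-b$ is as large as we wish if $\varepsilon_0$ is small.

3. The function $p:=Z'-\psi(Z)$ solves $p'+\psi'(Z)p=\rho$, with $p(b)=-\psi(Z(b))$. Thus $p=p_1+p_2$, where
\[
 p_1(x)=p(b)e^{-A(x)},\qquad p_2(x)=\int_b^xe^{A(s)-A(x)}\rho(s)\,ds,\qquad A(x):=\int_b^x\psi'(Z).
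\]
We know that $A'\ge0$ on $I$ and $A'\ge3\mu/4$ on $[b,x^*]$. Hence $A(x)-A(s)\ge\frac34\mu(x-s-\ell)$ for $s\le x$, and Young's inequality gives $\|p_2\|_{L^2(I)}\le C\|\rho\|_{L^2(I)}$. By Step 2,
\[
 \|p_1\|_{L^2(I)}^2\le\Bigl(\frac2{3\mu}+\ell e^{-3\mu(x^*-b)/2}\Bigr)p(b)^2\le\frac3{4\mu}\,p(b)^2 .
\]
Since $p^2\le\frac{16}{15}p_1^2+16p_2^2$, it follows that
\[
 \frac12\int_Ip^2\le\frac2{5\mu}\,p(b)^2+C\|\rho\|_{L^2(I)}^2 .
\]
Next, the bounds on $\psi'$ in $[-d,d]$ give, whatever the sign of $Z(b)$,
\[
 \frac2{5\mu}\,p(b)^2\le\int_0^{Z(b)}\psi\le\frac2{3\mu}\,p(b)^2\le C\omega .
\]
Claim \eqref{half} now follows from the identity
\[
 \int_I\bigl(\tfrac12Z'^2+F(Z)\bigr)dx=\frac12\int_Ip^2+\int_0^\alpha\psi-\int_0^{Z(b)}\psi .
\]

4. Adding up the $2N$ estimates, we get $N(e_*-C\omega)\le\cE(Z)\le Ne_*+C\|\rho\|_{L^2}^2$. So $N\le2E_0/e_*$ for small $\varepsilon_0$, and \eqref{loj} holds. In each interval $I$, the set $\{g(Z)\le\epsilon\}$ lies in $[x^*,x_j]$, where $Z'$ is bounded below by a positive constant. A change of variables gives \eqref{badset}.
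\end{proof}

\subsection{Reformulation as a damped wave equation}
Define
\[
 \hat g(z,y):=\int_0^1g(z+sy)\,ds,\qquad\text{so that}\quad f(z+y)-y=f(z)-\hat g(z,y)\,y .
\]
The function $\hat g$ is continuous and nonnegative, and it vanishes only if $y=0$ and $g(z)=0$. Hence, for $(z,y)$ in a given bounded set and every $\epsilon>0$, there is $c_\epsilon>0$ such that
\begin{equation}\label{gpos}
 \hat g(z,y)\ge c_\epsilon\qquad\text{if }|y|\ge\epsilon\text{ or }g(z)\ge\epsilon .
\end{equation}

\begin{lemma}\label{lem:potential}
Let the data satisfy \eqref{tails}. There are $R,\beta>0$ and a bounded Lipschitz function $z(x,t)$, equal to $0$ for $x\le-R-t-1$ and to $1$ for $x\ge R+t+1$, such that
\begin{gather}
 \|u-z-z_t\|_{L^\infty}+\|v-z_x\|_{L^\infty}\le Ce^{-\beta t},\label{close}\\
 z_{tt}-z_{xx}+\hat g(z,z_t)z_t=f(z)+k,\qquad\|k(\cdot,t)\|_{L^2}\le Ce^{-\beta t}.\label{wave}
\end{gather}
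\end{lemma}

\begin{proof}
Take $\varrho\in C_c^\infty(\R)$ with integral $1$. Let $H:=\mathbf 1_{(0,\infty)}$ and $\Gamma(x):=H(x)-\int_{-\infty}^x\varrho$, which is bounded and has compact support. Define $\tilde z$ by
\[
 \tilde z_t=u-\tilde z,\qquad\tilde z(\cdot,0)=\Gamma*v_0 .
\]
By \eqref{relAC}, $(v-\tilde z_x)_t=-(v-\tilde z_x)$, so $v-\tilde z_x=e^{-t}\varrho*v_0$. Thus $\tilde z$ is bounded and Lipschitz, and
\[
 \tilde z_{tt}+\tilde z_t=u_t=\tilde z_{xx}+f(\tilde z+\tilde z_t)+e^{-t}\varrho'*v_0 .
\]
Let $R$ and $\beta$ be as in \eqref{outer}. In the region $|x|>R+t$, the function $\tilde z-H$, its first derivatives and $\tilde z_{tt}-\tilde z_{xx}$ are all $O(e^{-\beta t})$. Put
\[
 z:=H+\chi(|x|-R-t)(\tilde z-H),
\]
where $\chi$ is smooth, equal to $1$ on $(-\infty,0]$ and to $0$ on $[1,\infty)$. Then \eqref{close} holds. The equation in \eqref{wave} holds with $|k|\le Ce^{-\beta t}$ and $k$ supported in $|x|\le R+t+1$. Decreasing $\beta$ gives the $L^2$ bound.
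\end{proof}

\subsection{Proof of Theorem \ref{thm:main} in $L^\infty$ under (B)}
Write $y:=z_t$. Constants may now depend on the solution.

1. \emph{Energy.} The function $z$ solves a linear wave equation with finite energy data and a source in $L^\infty_{\rm loc}([0,\infty);L^2)$. It is therefore continuous in the energy space, and $E(t):=\frac12\|y\|_{L^2}^2+\cE(z)$ satisfies
\[
 E'=-\cD+\int_\R ky\,dx,\qquad\cD(t):=\int_\R\hat g(z,y)\,y^2dx\ge0 .
\]
Since $|\int ky|\le Ce^{-\beta t}\sqrt E$, the energy is bounded and has a limit $E_\infty$, and
\begin{equation}\label{energy}
 \int_t^\infty\cD=E(t)-E_\infty+O(e^{-\beta t}).
\end{equation}
For $n\in\mathbb N$, set
\[
 J_n:=[n,n+1],\qquad S_n:=\int_n^\infty\cD,\qquad Y_n^2:=\int_{J_n}\|y\|_{L^2}^2dt+e^{-\beta n}.
\]
On the set $\{x:g(z)<1\}$ the function $F(z)$ is bounded away from zero, so this set has measure at most $C$. By \eqref{gpos}, $\|y\|_{L^2}^2\le\cD/c_\epsilon+C\epsilon^2$ for every $\epsilon\in(0,1)$. Hence $Y_n\to0$.

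2. \emph{Time averages.} Fix $0\le\eta\in C_c^\infty(0,1)$ with integral $1$, and let $\eta_n:=\eta(\cdot-n)$. Put
\[
 Z_n:=\int\eta_nz\,dt,\qquad\zeta:=z-Z_n\ \text{ for }t\in J_n .
\]
Clearly $\|\zeta(t)\|_{L^2}\le Y_n$. Averaging \eqref{wave}, we find
\[
 \rho_n:=Z_n''+f(Z_n)=\int\bigl(-\eta_n'y+\eta_n(\hat gy-k+f(Z_n)-f(z))\bigr)dt,
\]
so that $\|\rho_n\|_{L^2}\le CY_n$. Consequently
\[
 \zeta_{tt}-\zeta_{xx}=Q:=-\hat gy+f(z)-f(Z_n)+k+\rho_n,\qquad\|Q\|_{L^2(\R\times J_n)}\le CY_n .
\]
Testing this equation with $\eta_n\zeta$ gives
\[
 \iint\eta_n\zeta_x^2=\iint\bigl(\eta_ny^2+\eta_n'\zeta y+\eta_n\zeta Q\bigr)\le CY_n^2 .
\]
So $\|y\|_{L^2}+\|\zeta_x\|_{L^2}\le CY_n$ at some time $t_0\in J_n$. Since $D_\mp(y\pm\zeta_x)=Q$,
\[
 (y\pm\zeta_x)(x,t)=(y\pm\zeta_x)(x\pm(t-t_0),t_0)+\int_{t_0}^tQ(x\pm(t-s),s)\,ds .
\]
Square this formula and integrate it either in $x\in\R$ or in $t\in J_n$. The result is
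\begin{equation}\label{trace}
 \sup_{t\in J_n}\bigl(\|y\|_{L^2}^2+\|\zeta\|_{H^1}^2\bigr)+\esssup_{x\in\R}\int_{J_n}y(x,t)^2dt\le CY_n^2 .
\end{equation}

3. \emph{The remaining dissipation is at most $CY_n^2$.} Expand $\cE(Z_n+\zeta)$ and average in time. The terms linear in $\zeta$ cancel, because $\int\eta_n\zeta\,dt=0$. By \eqref{trace},
\begin{equation}\label{avg}
 \Bigl|\int\eta_nE\,dt-\cE(Z_n)\Bigr|\le CY_n^2 .
\end{equation}
In particular $\cE(Z_n)\to E_\infty$. For large $n$, Lemma \ref{lem:static} applies to $Z_n$ and gives integers $N_n$ with $N_ne_*\to E_\infty$. Thus $N_ne_*=E_\infty$ for all large $n$, and \eqref{loj} yields $\cE(Z_n)-E_\infty\le CY_n^2$. Together with \eqref{energy} and \eqref{avg}, this proves
\begin{equation}\label{S1}
 S_{n+1}\le CY_n^2 .
\end{equation}

4. \emph{The dissipation controls $Y_n$.} For $\epsilon\in(0,1)$, let $B_n:=\{x:g(Z_n(x))\le\epsilon\}$. By \eqref{trace}, $\zeta\to0$ uniformly as $n\to\infty$. So for large $n$ we have $g(z)\ge\epsilon/2$ on $(\R\setminus B_n)\times J_n$. We use \eqref{gpos} outside $B_n$ and \eqref{trace} on $B_n$:
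\[
 Y_n^2\le\frac{S_n-S_{n+1}}{c_{\epsilon/2}}+C\meas(B_n)\,Y_n^2+e^{-\beta n}.
\]
The constant $C$ does not depend on $\epsilon$. By \eqref{badset} and (B), we can fix $\epsilon$ so that $C\meas(B_n)\le1/2$ for all large $n$. Then
\begin{equation}\label{S2}
 Y_n^2\le C(S_n-S_{n+1})+Ce^{-\beta n}.
\end{equation}
Inequalities \eqref{S1} and \eqref{S2} give $S_{n+1}\le\frac C{C+1}S_n+e^{-\beta n}$. Hence $S_n$, and with it $Y_n$, decays exponentially.

5. \emph{The limit.} By \eqref{trace} at $t=n+1$, we have $\|Z_{n+1}-Z_n\|_{H^1}\le C(Y_n+Y_{n+1})$. So there are $\theta\in(0,\beta)$ and a function $Z_\infty$ such that
\[
 \|z(\cdot,t)-Z_\infty\|_{H^1}+\|y(\cdot,t)\|_{L^2}\le Ce^{-\theta t}.
\]
The limit solves $Z_\infty''+f(Z_\infty)=0$ and tends to $0$ and $1$ at $-\infty$ and $+\infty$. Therefore $Z_\infty=U(\cdot+\delta)$ for some $\delta$. By \eqref{close}, the differences $\phi_\pm:=w_\pm-W_\pm(\cdot+\delta)$ satisfy
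\begin{equation}\label{L1}
 \sup_{x\in\R}\|\phi_\pm(\cdot,t)\|_{L^1(x,x+2)}\le Ce^{-\theta t}.
\end{equation}

6. \emph{Uniform convergence.} With $m:=\hat g(Z_\infty,u-Z_\infty)$, we have
\[
 D_\pm\phi_\pm=-\tfrac m2\,\phi_\pm+\bigl(1-\tfrac m2\bigr)\phi_\mp .
\]
Integrating the equation for $\phi_-$ from time $n$, we get, for $t\in J_n$,
\[
 |\phi_-(x_0+t,t)|\le|\phi_-(x_0+2t-n,n)|+C\int_n^t(|\phi_+|+|\phi_-|)(x_0+2t-s,s)\,ds .
\]
By \eqref{L1}, $\int_{J_n}|\phi_-(x_0+t,t)|\,dt\le Ce^{-\theta n}$ uniformly in $x_0$. Now $m\ge0$ everywhere, and by \eqref{gpos} there is $m_0>0$ such that $m\ge2m_0$ for $x$ outside a bounded interval. Characteristics cross this interval in bounded time. Hence
\[
 |\phi_+(x_0+t,t)|\le Ce^{-m_0t}+C\int_0^te^{-m_0(t-s)}|\phi_-(x_0+s,s)|\,ds ,
\]
and the right-hand side decays exponentially, uniformly in $x_0$. The same argument applies to $\phi_-$. \qed

\section{Decay in $H^1$ and spectral instability}\label{sec:last}

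\subsection{End of the proof of Theorem \ref{thm:main}}
Let $(u_0,v_0)-(U,V)\in H^1$. Such data satisfy \eqref{tails}, so \eqref{conv} holds in $L^\infty$ with some $M,\theta,\delta$. Below, the front is evaluated at $\xi=x-c_*t+\delta$, and $\phi:=(\phi_+,\phi_-)=\bw-\bW$.

The function $\phi$ solves a semilinear transport system, and it is bounded. By the standard theory it belongs to $C([0,\infty);H^1)$. There are $\kappa\in(0,1)$ and $R>0$, depending only on $f$, and a time $t_0$ such that $f'\le-\kappa$ between $u$ and $U$ whenever $|\xi|\ge R$ and $t\ge t_0$. For $t\ge t_0$,
\begin{align*}
 \frac14\frac d{dt}\|\phi\|_{L^2}^2&=\int_\R\bigl((f(u)-f(U))(u-U)-(v-V)^2\bigr)dx\\
 &\le-\frac\kappa2\|\phi\|_{L^2}^2+CM^2e^{-2\theta t}.
\end{align*}
So $\|\phi\|_{L^2}$ decays exponentially.

Next, consider the transversal derivatives $p_\pm:=D_\mp\phi_\pm$. Apply $D_\mp$ to the equation $D_\pm\phi_\pm=h(u)-h(U)-\phi_\pm$, whose right-hand side is $O(|\phi|)$. This gives
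\[
 D_\pm p_\pm=\tfrac12h'(u)(p_\pm+D_\mp\phi_\mp)+(h'(u)-h'(U))D_\mp U-p_\pm=-\tfrac12g(u)\,p_\pm+O(|\phi|).
\]
For $t\ge t_0$ we have $g(u)\ge1$ outside the strip $|\xi|\le R$. In the strip $g(u)$ is bounded, and a characteristic spends there a time of at most $2R/(1-|c_*|)$. Hence
\[
 \|p_\pm(t)\|_{L^2}\le Ce^{-(t-t_0)/2}\|p_\pm(t_0)\|_{L^2}+C\int_{t_0}^te^{-(t-s)/2}\|\phi(s)\|_{L^2}\,ds .
\]
Since $\pm2\partial_x\phi_\pm=D_\pm\phi_\pm-p_\pm$, part (a) follows, with a rate depending only on $\theta$ and $\kappa$.

Finally, let (A) hold and let the initial perturbation have small $H^1$ norm $\varepsilon'$. The $L^\infty$ case of (b) gives $M+|\delta|\le C\varepsilon'$. So we may take $t_0=0$, and $\|\phi(0)\|_{H^1}\le C\varepsilon'$ because $\bW'\in H^1$. The estimates above then give (b) in $H^1$. \qed

\subsection{Instability of the standing front}\label{sec:sharp}
We return to a general $\tau>0$. Assume only \eqref{bistable} and $\int_0^1f=0$, and let $\psi$ be as in Section \ref{sec:B}.

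\begin{lemma}\label{lem:unstable}
The linearization of \eqref{relAC} at the standing front has a positive eigenvalue if
\[
 \tau>\tau_\sharp:=\int_0^1\psi\,du\Big/\int_0^1\frac{f^2}\psi\,du .
\]
\end{lemma}

\begin{proof}
For $\lambda>0$, the eigenvalue problem reduces to $v=u'/(1+\tau\lambda)$ and $\mathcal H_\lambda u=0$, where
\[
 \mathcal H_\lambda:=-\partial_x^2+(1+\tau\lambda)(\lambda-f'(U)).
\]
This operator is self-adjoint in $L^2$, and its essential spectrum lies in $(0,\infty)$. The profile equation gives $\int f'(U)U'^2=\int U''^2=\int_0^1f^2/\psi$, and $\int U'^2=\int_0^1\psi$. Therefore
\[
 \langle\mathcal H_\lambda U',U'\rangle_{L^2}=\lambda\bigl(1-\tau/\tau_\sharp+\tau\lambda\bigr)\int_0^1\psi .
\]
The bottom of the spectrum of $\mathcal H_\lambda$ is thus negative for small $\lambda>0$. It is positive for $\lambda>\max_{[0,1]}f'$, and it depends continuously on $\lambda$. So it vanishes at some $\lambda>0$, and there it is an eigenvalue.
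\end{proof}

For the cubic with $\alpha=1/2$ one finds $\tau_\sharp=10$. This is the value at which the approximate formula for the speed in \cite[Section 2.2]{LMPS16} becomes singular.

\begin{proof}[Proof of Theorem \ref{thm:sharp}]
Write $s=u-1/2$.

1. For (A), given $\nu>0$, set $r:=\sqrt{s^2+\nu^2}$, $r_0:=\sqrt{1/4+\nu^2}$ and
\[
 f(u):=s\,(r_0/r-1),\qquad\text{so that}\quad\psi=r_0-r,\quad f'=r_0\nu^2/r^3-1>-1 .
\]
This function satisfies \eqref{bistable} and is odd in $s$. Since $|\psi'|<1$, we have $|f|<\psi\le\min\{u,1-u\}$ in $(0,1)$. So (A) holds for $\tau\le1$. As $\nu\to0$, $f'(1/2)\to\infty$ and hence $\tau_m\to0$. Moreover $\psi\to\min\{u,1-u\}$, and $\psi'^2\to1$ almost everywhere. As $f^2/\psi=\psi\psi'^2$, dominated convergence gives $\tau_\sharp\to1$.

2. For (B), take $f(u):=s\,(1-(2s)^{2n})$, which also satisfies \eqref{bistable} and is odd in $s$. Then $f'=1-(2n+1)(2s)^{2n}\le1$, with equality only at $s=0$. So (B) holds for $\tau\le1$, while $\tau_m=1/(2n)$. As $n\to\infty$, $f\to s$ pointwise and $\psi\to\sqrt{1/4-s^2}$ uniformly on $(0,1)$. Since
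\[
 \int_{-1/2}^{1/2}\sqrt{1/4-s^2}\,ds=\int_{-1/2}^{1/2}\frac{s^2\,ds}{\sqrt{1/4-s^2}}=\frac\pi8 ,
\]
Fatou's lemma gives $\limsup\tau_\sharp\le1$.

In both cases the conclusion follows from Lemma \ref{lem:unstable}.
\end{proof}

\end{document}
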